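# A short martingale proof of the limit theorems for dMAVE and dOPG

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia (2007) gave a convergence rate and a central limit theorem for two iterative estimators of the central subspace, dMAVE and dOPG. We give one short, self-contained proof for both. Each algorithm moves the current subspace by a linear image of a score, which is a product of two local least-squares coefficients. Given the design, the noise in this product is a martingale plus a small diagonal term. A single expansion of the score gives contraction, the rate and asymptotic normality.

## 1. Introduction

Suppose that $Y$ depends on $X\in\mathbb R^p$ only through $B_0^\top X\in\mathbb R^q$. Xia [9, Theorems 3.2 and 3.1] showed that dMAVE and dOPG, with final bandwidths $\hbar,\bar b$, estimate $B_0B_0^\top$ at the rate
$$\hbar^4+\delta^2+\delta\bar b^4+\frac{\log n}{n\bar b^2}+n^{-1/2},\qquad \delta^2=\frac{\log n}{n\hbar^q\bar b}.$$
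Both are asymptotically normal when the first four terms are $o(n^{-1/2})$.

That proof uses seven lemmas and a separate recursion for each algorithm. One lemma treats triple sums by Fourier inversion. Five others expand three smoothers and the numerator and denominator of the dMAVE update; their proofs are deferred to a technical report.

Wang and Xia [8] and Yin and Li [10] treat related estimators, the latter by appeal to the earlier arguments. Nagler, Claeskens and Gijbels [5] study another adaptive OPG estimator. Pautrel and Portier [6] prove convergence of a different MAVE optimizer with fixed weights. I know of no simpler proof of Xia's theorems in the literature.

**What is new.** The proof below rests on three observations.

1. After partialling out the current index, both algorithms are driven by the same score, up to a bounded matrix weight.
2. The noise $\varepsilon_i(y)$ has bounded $L^1(dy)$ norm, however small the bandwidth. One martingale inequality therefore controls both the linear and the quadratic noise terms.
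3. The bias of the score is a product of two residuals of size $h^2$, so no higher-order expansion of a smoother is needed.

No Fourier analysis or U-statistic theory is used. The proof also removes the term $\delta\bar b^4$ and allows any consistent starting value for dMAVE.

Partialling out is due to Frisch and Waugh [2], and the product form of the bias is familiar from Robinson [7]. Treating a degenerate quadratic form as a martingale follows Hall [3]. The plan of analysing one step uniformly and then iterating comes from [4, 9].

## 2. Statement

Let $(X_i,Y_i)$ be independent copies of $(X,Y)$, and let $1\le q<p$; the case $q=p$ is trivial. Let $(B_0,\tilde B_0)$ be orthogonal, and put $U=B_0^\top X$ and $V=\tilde B_0^\top X$. Given $X$, the response has density $f_0(y|U)$. The densities of $X,U,Y$ are $f,f_U,f_Y$. The trimming function $\rho$ is bounded, Lipschitz, zero on $(-\infty,\omega_0]$ and positive elsewhere.

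### The algorithms

For bandwidths $h,b$ and kernels $K,H$, put
$$R_i(y)=b^{-1}H((Y_i-y)/b),\qquad \hat f_Y=n^{-1}\sum_iR_i.$$
Let $\hat\nu$ put mass $n^{-1}\rho(\hat f_Y(Y_k))$ at each $Y_k$. With $X_{ij}=X_i-X_j$, a matrix $\Sigma\succeq0$ defines symmetric weights
$$w_{ij}=\frac{\prod_{l\le k}(\lambda_l/h)}{\int_{\mathbb R^k}K(|z|^2)\,dz}\;K(X_{ij}^\top\Sigma X_{ij}/h^2),\tag{1}$$
where $\lambda_1,\dots,\lambda_k$ are the eigenvalues of $\Sigma^{1/2}$ exceeding $h$. Write
$$\mathbb A_jF=\frac1n\sum_iw_{ij}F_i,\qquad \mathbb SF=\frac1n\sum_jF_j,\qquad \hat f_j=\mathbb A_j1,\qquad \rho_j=\rho(\hat f_j).$$
Local regressions at $X_j$ use the weights $w_{ij}$, and are needed only when $\rho_j\ne0$. Step $t$ uses bandwidths $(h_t,b_t)$.

**dOPG.** Start from $\Sigma_{(0)}=I$. With $\Sigma=\Sigma_{(t)}$, regress $R_i(y)$ on $(1,X_{ij})$ and call the slope $\hat\theta_j(y)$. Set $\Sigma_{(t+1)}=\mathbb S[\rho_j\int\hat\theta_j\hat\theta_j^\top d\hat\nu]$. The columns of $B_{(t)}$ are the top $q$ eigenvectors of $\Sigma_{(t)}$.

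**dMAVE.** Start from the same $B_{(1)}$. With $\Sigma=B_{(t)}B_{(t)}^\top$, regress $R_i(y)$ on $(1,B_{(t)}^\top X_{ij})$ to get $(\hat a_j(y),\hat d_j(y))$. Minimize
$$\mathbb S\Big[\rho_j\int\mathbb A_j(R_i-\hat a_j-\hat d_j^\top B'^\top X_{ij})^2\,d\hat\nu\Big]$$
over $B'\in\mathbb R^{p\times q}$, and orthonormalize the minimizer to get $B_{(t+1)}$.

### Assumptions

Define
$$\varphi(u,y)=\rho(f_Y(y))f_Y(y)\nabla_uf_0(y|u),\qquad J(u)=\int\varphi(u,y)\nabla_uf_0(y|u)^\top dy.$$

* **(A1)** $E|X|^8<\infty$, and $f,\nabla f$ are bounded. Uniformly in $u$ and in orthogonal $(B,\tilde B)$ near $(B_0,\tilde B_0)$,
$$\int(1+|v|)^4\,(f+|\nabla f|+|\nabla^2f|)(Bu+\tilde Bv)\,dv\le C.$$
* **(A2)** $f_0(y|u)$ and its $u$-derivatives up to order three are bounded.
* **(A3)** $M=E[\rho(f_U(U))J(U)]$ is nonsingular.
* **(A4)** $K,H\ge0$ have compact support, and $K,H,H'$ are Lipschitz. Also $\int H=\int_{\mathbb R^q}K(|z|^2)dz=1$.
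* **(A5)** $h_t=\max(n^{-tr_h/2}h_0,\hbar)$ and $b_t=\max(n^{-tr_h/2}b_0,\bar b)$ for $t\ge1$. Here $h_0,b_0,\hbar,\bar b$ are constant multiples of $n^{-r_h},n^{-r_b},n^{-r_h'},n^{-r_b'}$, with
$$0<r_h,r_b\le\frac1{\max(p,3)+6},\qquad 0<r_h',r_b'\le\frac1{q+3}.$$

As in [9], $\omega_0>0$ is small. To make this precise, choose a compact $\mathcal X\subset\{f>0\}$ with $E[1_{\mathcal X}(X)J(U)]\succ0$. It exists by (A3), and it keeps this property if $\omega_0$ is lowered. We take $\omega_0<\min_{\mathcal X}f$. For dOPG we also take $\omega_0<\omega_*$, a constant depending only on $f,K,\mathcal X$ and defined in §7.3. Some restriction is unavoidable, since $\omega_0>\sup f$ trims every point in step 0.

### The theorem

Put
$$\xi=V-E[V|U],\qquad W(U)=\operatorname{Var}(V|U),\qquad \zeta=\varphi(U,Y)-E[\varphi(U,Y)|U].$$
Let $T=I$ for dMAVE and $T=(f_UW)^{-1}$ for dOPG. Let $\pi=\rho(f_U)f_UT$. For $\Theta\in\mathbb R^{(p-q)\times q}$ define
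$$\mathcal D\Theta=E[\pi(U)W(U)\Theta J(U)],\qquad \Phi=\frac1n\sum_i\pi(U_i)\xi_i\zeta_i^\top.$$
The operator $\mathcal D$ is positive definite (§4). Finally, put
$$\sigma^2=\frac1{nh^qb},\qquad \delta^2=\sigma^2\log n,\qquad \delta_n^2=\frac{\log n}n,\qquad \tau=h^4+\delta^2+\frac{\delta_n^2}{b^2}.$$

**Theorem.** *Assume (A1)–(A5). For dOPG, exclude the single point $r_h'=r_b'=1/(q+3)$. With probability tending to one, all iterates are well defined. With $\Xi=\tilde B_0(\mathcal D^{-1}\Phi)B_0^\top$ and $\tau$ evaluated at $(\hbar,\bar b)$,*
$$\sup_{t\ge\log^2n}\big|B_{(t)}B_{(t)}^\top-B_0B_0^\top-\Xi-\Xi^\top\big|=O_P(\tau)+o_P(n^{-1/2}).\tag{2}$$
*For dMAVE, $B_{(1)}$ may be replaced by any estimator whose span is consistent.*

Let $\hat B$ be the limit of the iteration, or any iterate or limit point covered by (2). The matrix $\Phi$ is an average of centred, square-integrable i.i.d. terms. Hence
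$$|\hat B\hat B^\top-B_0B_0^\top|=O_P(\tau+n^{-1/2}).$$
If $\tau=o(n^{-1/2})$, the ordinary central limit theorem shows that $\sqrt n\operatorname{vec}(\hat B\hat B^\top B_0-B_0)$ is asymptotically centred normal. Write $X^\circ=X-E[X|U]$ and $\bar w=\operatorname{Var}(X|U)$. The covariance is $D_0^+\Sigma_0D_0^+$ for dMAVE and $W_0$ for dOPG, where
$$D_0=E[\rho(f_U)f_U\,J\otimes\bar w],\qquad \Sigma_0=\operatorname{Var}[\rho(f_U)f_U\,\zeta\otimes X^\circ],$$
$$W_0=\operatorname{Var}[\rho(f_U)\,M^{-1}\zeta\otimes\bar w^+X^\circ].$$

### Comparison with the printed theorems

**Xia's (C1)–(C5) imply (A1)–(A5).** Conditions (A2), (A3) and (A5) are contained in (C2), (C3) and (C5), where as usual a derivative bound includes the lower orders. In (C4), the even function $K(t^2)$ has bounded second derivative. Its derivative is thus $O(|t|)$, which makes $K$ Lipschitz.

Condition (C1) bounds the $u$-derivative of $w_B(u)=E[XX^\top|B^\top X=u]$. Since $\operatorname{tr}(B^\top w_B(u)B)=|u|^2$, it forces $B^\top X$ to be bounded for all $B$ near $B_0$. So $X$ is bounded, and (A1) follows from the bounded derivatives of $f$.

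I do not assume boundedness, because [9] also has Gaussian designs in mind, and (A1) includes them. If the bounds in (C1) are read as only local in $u$, the integral in (A1) is an additional condition. It permits differentiating marginal densities under the integral sign.

**Bandwidths.** For dMAVE the whole range (C5) is covered. This includes the part where $\delta/\hbar^2\to0$, used in the proof in [9], fails. For dOPG I make no claim at the excluded point. The proof in [9] does not cover it either, since its Lemma 6.2 assumes $nh^{q+2}b/\log n\to\infty$.

**Covariances.** The formulas above correct three slips in the printed ones.

* The factor $\rho(f_Y(Y))$ belongs inside the conditional expectation in $\zeta$.
* The integral printed for $D_0$ lacks the density $f(x)$.
* The printed $\Sigma_0$ lacks the factor $f_U$. That factor disappears from both $D_0$ and $\Sigma_0$ if the weights are normalized to $w_{ij}/\hat f_j$. Our proof covers this variant too: use $\rho(s)/s$ to define $\rho_j$.

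## 3. Windows and uniformity

Only boundedly many pairs $(h_t,b_t)$ occur. Fix one, $(h,b)$, with $t\ge1$. By (A5),
$$h,b\gtrsim n^{-1/4},\qquad \sigma\lesssim h,\qquad nh^qb^3\gtrsim1,\qquad \gamma:=\delta\sqrt b=o(h),$$
and
$$\delta_n\delta/h=O(\delta^2)+o(n^{-1/2}).\tag{3}$$
Indeed, $\sigma/h$ is a negative power of $n$ unless both exponents equal $1/(q+3)$. In that case $\delta_n/h\lesssim h\sqrt{\log n}\asymp\delta$.

Parametrize subspaces near $\operatorname{span}B_0$ by
$$(B,\tilde B)=(B_0,\tilde B_0)\exp\begin{pmatrix}0&-\Theta^\top\\ \Theta&0\end{pmatrix},\qquad \Delta=|\Theta|.$$
Then $B=B_0+\tilde B_0\Theta+O(\Delta^2)$ and $\tilde B=\tilde B_0-B_0\Theta^\top+O(\Delta^2)$. This is a smooth chart, so for small $\Omega$,
$$\operatorname{span}(B+\tilde B\Omega)\ \text{ has coordinate }\ \Theta+\Omega+O(\Delta^2+|\Omega|^2).\tag{4}$$
Neither algorithm depends on the orthonormal basis chosen for the current subspace.

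Fix a constant $C_1$ and a sequence $\Delta_n\to0$. A *window* is a matrix
$$\Sigma=B\Lambda B^\top+h^2\tilde B\Psi\tilde B^\top,\qquad C_1^{-1}I\preceq\Lambda\preceq C_1I,\quad 0\preceq\Psi\preceq C_1I,\quad \Delta\le\Delta_n.$$
For dMAVE, $\Lambda=I$ and $\Psi=0$. Put $e=|\Psi|$ and $\eta=h+\Delta+e$.

Inside $\mathbb A_j$ we use the coordinates $z=B^\top X_{ij}/h$ and $v=v_i=\tilde B^\top X_i$, and the column vector $Z=(1,z,v)$. Then
$$w_{ij}=\kappa h^{-q}K\big(z^\top\Lambda z+(v-v_j)^\top\Psi(v-v_j)\big),$$
where $\kappa\asymp1$, and $\kappa=\sqrt{\det\Lambda}$ if $e\le1$. Only bounded $z$ occur. To allow unbounded designs, put
$$L_j=(1+|X_j|^8+\mathbb A_j|X|^8)^{1/8},\qquad \ell=\ell_{ij}=L_j+|X_i|.$$
For bounded $X$, all factors $L_j$ and $\ell$ below can be ignored.

Write $R_i=m_i+\varepsilon_i$, where $m_i(y)=g(U_i,y)=E[R_i(y)|X_i]$. Put $g_i'=\nabla_ug(U_i,\cdot)$ and
$$f_b=E\hat f_Y,\qquad d\nu=\rho(f_b)f_Y\,dy,\qquad \mathcal Y=\{f_b\ge\omega_0/2\}.$$
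Functions of $y$ are measured in the submultiplicative norm
$$\|\phi\|=\sup_{\mathcal Y}(|\phi|+b|\partial_y\phi|).$$
Applying $b\partial_y$ just replaces $H$ by $-H'$. So $g$ and its first three $u$-derivatives have bounded norm.

**Convention.** Fix an arbitrarily small exceptional probability. Outside an event of that probability, all bounds below hold for large $n$, uniformly in the window and in $i,j,y$. They therefore apply to the data-dependent windows of the algorithms. Constants may depend on this probability and on $C_1$. For symmetric matrices, $\gtrsim1$ refers to the least eigenvalue.

Call a family of summands *tame* if it meets two conditions. Its index set has an $n^{-k}$-net of polynomial size for every $k$. The summands and their conditional second moments are bounded and Lipschitz in the index, with constants polynomial in $n$, outside the exceptional event.

**Lemma 1.** *For a tame family of square-integrable martingale differences $D_i(a)$, uniformly in $a$,*
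$$\Big|\sum_iD_i(a)\Big|\lesssim\sqrt{\mathcal V(a)\log n}+n^{-10},\qquad \mathcal V=\sum_i\big(D_i^2+E[D_i^2|\mathcal F_{i-1}]\big).$$

*Proof.* We follow Bercu and Touati [1]. The inequality $\exp(x-x^2/2)\le1+x+x^2/2$ and successive conditioning give $E\exp(\lambda\sum D_i-\lambda^2\mathcal V/2)\le1$. Apply Markov's inequality, with a union bound over a fine net and over $\lambda=\pm2^k$, $|k|\lesssim\log n$. This gives $|\sum D_i|\lesssim|\lambda|\mathcal V+(\log n)/|\lambda|$. Optimize $\lambda$, and leave the net by the Lipschitz bounds. ∎

All families below are tame. Their indices are $(\Theta,\Lambda,\Psi,\kappa)$, a centre $|x|\le n$, a unit vector, integers up to $n$, and $y\in\mathcal Y$. The set $\mathcal Y$ has polynomial nets because $f_b$ is a density with Lipschitz constant $O(1/b)$. We may assume $\max|X_i|\le n$, and $K,H,H',\rho$ are Lipschitz. Inverses occur only with a factor $\rho_j$, which vanishes for $\hat f_j\le\omega_0$, and Lemma 2(d) bounds them already for $\hat f_j\ge\omega_0/2$.

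## 4. The design

For $k\le2$ let $F_k^\Theta(u)=\int v^{\otimes k}f(Bu+\tilde Bv)\,dv$. By (A1), these functions are bounded, with bounded Lipschitz gradients. Differentiating along the path $t\Theta$ gives $|F_k^\Theta(u)-F_k^0(u)|\lesssim\Delta(1+|u|)$.

Put $u_j=B^\top X_j$ and $K_\Lambda(z)=\sqrt{\det\Lambda}\,K(z^\top\Lambda z)$. A *test function* is a tame, nonrandom function of $(z,v)$, which may depend on the indices above, including the centre $X_j$.

**Lemma 2.**

(a) $\hat f_j\lesssim1$, $\ \mathbb A_j\ell^k\lesssim L_j^k$ *for $k\le8$, and* $\mathbb SL_j^8\lesssim1$.

(b) *If a test function $\phi$ is odd in $z$ and $|\phi|\lesssim(1+|v|+|X_j|)^k$ with $k\le2$, then* $\mathbb A_j\phi=O(hL_j^k)$.

(c) *For bounded test functions $\psi(z)$ and $k\le2$,*
$$\mathbb A_j[\psi(z)v^{\otimes k}]=\int K_\Lambda(z)\psi(z)F_k^\Theta(u_j+hz)\,dz+O((\gamma+e)L_j^2).$$
*In particular,* $\mathbb A_jv^{\otimes k}=F_k^0(U_j)+O(\eta L_j^2)$.

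(d) *If $\hat f_j\ge\omega_0/2$, then* $\mathbb A_j[ZZ^\top]\gtrsim1$.

*Proof.* With the centre held fixed, the expectation of $\mathbb A_j\phi$ is
$$\bar{\mathbb A}_j\phi=\kappa\iint K\big(z^\top\Lambda z+(v-v_j)^\top\Psi(v-v_j)\big)\,\phi\,f(B(u_j+hz)+\tilde Bv)\,dz\,dv.\tag{5}$$
Since $w^2\lesssim h^{-q}w$, Lemma 1 gives
$$|\mathbb A_j\phi-\bar{\mathbb A}_j\phi|\lesssim\gamma(1+\mathbb A_j\phi^2+\bar{\mathbb A}_j\phi^2)^{1/2}.\tag{6}$$

(a) Taking $\phi=1$ gives $\hat f_j\lesssim1$. The second claim follows by Hölder's inequality. By symmetry of the weights, $\mathbb SL_j^8=1+n^{-1}\sum_i(1+\hat f_i)|X_i|^8\lesssim1$.

(b) The right side of (6) is $O(\gamma L_j^k)$. Replacing $u_j+hz$ by $u_j$ in (5) costs $O(hL_j^k)$ and makes the integral zero.

(c) Replacing the kernel in (5) by $K_\Lambda$ costs $O(eL_j^2)$, because $K$ is Lipschitz. Now use (6).

(d) Under $\bar{\mathbb A}_j$, the pair $(z,v)$ has bounded density, bounded first moment and total mass at least $\omega_0/3$. So a fixed ball has mass at least $\omega_0/4$. For a unit vector $a$, the part of this ball where $|a^\top Z|\le r$ has volume $O(r)$. Hence $\bar{\mathbb A}_j\min(1,(a^\top Z)^2)\gtrsim1$, and (6) transfers this bound to $\mathbb A_j$. ∎

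The argument for (d) also gives $W(u)\gtrsim1$ wherever $f_U(u)\ge\omega_0/2$. So $\pi$ is bounded, and $\mathcal D\succ0$ by (A3).

Suppose $\hat f_j\ge\omega_0/2$. Bars denote local weighted means, and $F^\perp$ denotes the residual from the local regression of $F$ on $(1,z)$. The slope of that regression is $\mathbb A_j[\beta F]$, where
$$\beta=\Gamma_j^{-1}(z-\bar z),\qquad \Gamma_j=\mathbb A_j[(z-\bar z)(z-\bar z)^\top].$$
Put $\alpha=v^\perp$ and $\hat W_j=\mathbb A_j[\alpha\alpha^\top]$. By Lemma 2(d), $\Gamma_j,\hat W_j\gtrsim1$, so $\beta$ is bounded. By Lemma 2(b), $\bar z=O(h)$ and
$$\mathbb A_j[\beta F]=O(hL_j)\quad\text{for test functions }F(v)=O(1+|v|+|X_j|).\tag{7}$$
In particular $\alpha=v-\bar v+O(hL_j)$.

The two coefficients that drive both algorithms are
$$\hat c_j=\mathbb A_j[\alpha R],\qquad \hat d_j=h^{-1}\mathbb A_j[\beta R].$$
Let $c_j,d_j$ be the same expressions with $m$ in place of $R$.

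**Lemma 3.** *If $\hat f_j\ge\omega_0/2$, then $d_j=g_j'+O((h+\Delta)L_j)$ and*
$$c_j=-\hat W_j\Theta g_j'+O\big(\{\Delta(h+\Delta)+h^2(h^2+\gamma+e)\}L_j^3\big).$$

*Proof.* We have $U_i-U_j=hB_0^\top Bz+B_0^\top\tilde B(v-v_j)$. Bounding the mixed second difference of $g$ gives $m=G(z)+F(v)+O(h\Delta\ell)$. Here, suppressing $y$,
$$G(z)=g(U_j+hB_0^\top Bz)=g(U_j)+hg_j'^\top B_0^\top Bz+h^2\psi(z),$$
$$F(v)=g(U_j+B_0^\top\tilde B(v-v_j))-g(U_j)=-(\Theta g_j')^\top(v-v_j)+O(\Delta^2\ell^2),$$
with $\psi$ bounded and $F=O(\Delta|v-v_j|)$. Applying (7) to $F/(h+\Delta)$ gives the formula for $d_j$.

Since $\alpha$ is orthogonal to $(1,z)$, the formula for $c_j$ follows once we show
$$\mathbb A_j[\alpha\psi]=O((h^2+\gamma+e)L_j^2).$$
By (5) and $\bar{\mathbb A}_j1\gtrsim1$, we have $F_0^\Theta(u_j+hz)\gtrsim1$ for bounded $z$. Hence $(F_1^\Theta/F_0^\Theta)(u_j+hz)=\lambda(z)+O(h^2)$, where $\lambda$ is affine with bounded coefficients. By orthogonality,
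$$\mathbb A_j[\alpha\psi]=\mathbb A_j[(v-\lambda(z))\psi^\perp].$$
The function $\psi^\perp$ is a linear combination of $\psi,1,z$ with bounded coefficients, so Lemma 2(c) gives the bound. ∎

Let $T_j=I$ for dMAVE and $T_j=\hat W_j^{-1}$ for dOPG.

**Lemma 4.** *For all $j$, and in the first formula for all $i$ with $w_{ij}\ne0$,*
$$\rho_jT_j\alpha_{ij}=(\rho(f_U)T)(U_i)\,\xi_i+O(\eta\ell^3),$$
$$\rho_jT_j\hat W_j=(\pi W)(U_j)+O(\eta L_j^4),$$
$$\rho_j\mathbb A_j[(v-v_j)(v-v_j)^\top]=(\rho(f_U)f_U)(U_j)\{W(U_j)+\xi_j\xi_j^\top\}+O(\eta L_j^4).$$

*Proof.* In the first formula both main terms are $O(\ell)$, so we may assume that $\eta\ell^2$ is below a small constant. Since $|U_i-U_j|\lesssim\eta\ell$, Lemma 2(c) gives $\mathbb A_jv^{\otimes k}=F_k^0(U_i)+O(\eta\ell^2)$. Thus either both trimming factors vanish, or both $\hat f_j$ and $f_U(U_i)$ exceed $\omega_0/2$. In the latter case, substitute these moments into
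$$\alpha=V_i-\bar v+O(\eta\ell),\qquad \hat W_j=\mathbb A_j[vv^\top]-\hat f_j\bar v\bar v^\top+O(h^2L_j^2).$$
All inverses involved are bounded, so the formula follows. The other two follow by the same substitution with $(U_j,L_j)$ in place of $(U_i,\ell)$. Their main terms are $O(L_j^2)$. ∎

## 5. The noise

Let $\mathcal E_j=\mathbb A_j[Z\varepsilon]$, and let $\mathcal E_j^{<k}$ be the same sum restricted to $i<k$. Put
$$Q(u)=b\int\operatorname{Var}(R_i(y)\mid U_i=u)\,d\nu(y).$$
It is bounded and Lipschitz, because $bE[R_i(y)^2|U_i=u]=\int H(t)^2f_0(y+bt|u)\,dt$. A quantity indexed by $i$ is *predictable* if it depends only on the design and on $Y_1,\dots,Y_{i-1}$.

**Lemma 5.**

(a) *For every continuously differentiable $\phi$, possibly random,* $\ |\int\phi\,d(\hat\nu-\nu)|\lesssim n^{-1/2}b^{-1}\|\phi\|$.

(b) $\|\mathcal E_j^{<k}\|\lesssim\delta L_j$ *for all $k\le n+1$.*

(c) *If $\psi_i$ is tame and predictable with $n^{-1}\sum\|\psi_i\|^2\lesssim1$, then $n^{-1}\sum\int\psi_i\varepsilon_i\,d\nu=O(\delta_n)$. In particular, for tame predictable $\chi_{ij}$ with $\|\chi_{ij}\|\lesssim\ell^4$,*
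$$\mathbb S\mathbb A_j\int\chi\varepsilon\,d\nu=O(\delta_n).$$

(d) *For tame scalars $t_j=O(L_j^2)$ depending only on the design,*
$$\mathbb S\Big[t_j\int\mathcal E_j\mathcal E_j^\top d\nu\Big]=\sigma^2\,\mathbb S\big[t_j\mathbb A_j(h^qw\,Q(U)ZZ^\top)\big]+O(\delta_n\delta).$$

*Proof.* (a) The empirical distribution function of $Y$ has uniform error $O(n^{-1/2})$. Integration by parts gives $\sup|\hat f_Y-f_b|\lesssim n^{-1/2}/b$. So both measures live on $\mathcal Y$, and we may replace $\rho(\hat f_Y)$ by $\rho(f_b)$. The function $\phi\rho(f_b)$ has total variation $O(\|\phi\|/b)$, since $\mathcal Y$ has length at most $2/\omega_0$. Integrate by parts again.

For the rest, condition on the design. The $\varepsilon_i$ are then independent and centred.

(b) Both $\varepsilon_i(y)$ and $b\partial_y\varepsilon_i(y)$ have size and variance $O(1/b)$. Put $N=nh^q$. The coefficients $a_i=w_{ij}Z/n$ satisfy $\sum|a_i|^2\lesssim L_j^2/N$. Also $|a_i|\lesssim N^{-7/8}L_j$, because $w_{ij}/n\lesssim1/N$ and $w_{ij}|Z|^8/n\lesssim L_j^8$. Bernstein's inequality on a net gives the bound $L_j(\delta+N^{-7/8}b^{-1}\log n)$. This is $O(\delta L_j)$, since $b\gtrsim N^{-1/3}$.

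(c) We have $\int|\varepsilon_i|\,dy\le2$, and $\nu$ has bounded density. So the martingale differences $\int\psi_i\varepsilon_i\,d\nu$ are $O(\|\psi_i\|)$, and Lemma 1 applies. For the second claim take $\psi_i=n^{-1}\sum_jw_{ij}\chi_{ij}$. By Cauchy–Schwarz and symmetry of the weights,
$$n^{-1}\sum_i\|\psi_i\|^2\lesssim(\max_i\hat f_i)\,\mathbb S\mathbb A_j\ell^8\lesssim1.$$

(d) Expand the square in the order of the observations:
$$\mathcal E_j\mathcal E_j^\top=\frac1n\sum_iw_{ij}\varepsilon_i\big\{Z(\mathcal E_j^{<i})^\top+\mathcal E_j^{<i}Z^\top\big\}+\sigma^2\mathbb A_j[h^qw\,b\varepsilon^2ZZ^\top].$$
After multiplication by $t_j$, the braces are predictable and $O(\delta\ell^4)$ by (b). By (c) they contribute $O(\delta_n\delta)$. In the last term, $b\int\varepsilon_i^2d\nu$ is bounded and has mean $Q(U_i)$. By the argument for (c), replacing it by its mean costs $O(\sigma^2\delta_n)$. ∎

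We also need two limits as $b\to0$. At Lebesgue points in $y$, we have $\nabla_ug\to\nabla_uf_0$ and $f_b\to f_Y$, boundedly. By dominated convergence,
$$\mathbb S\Big|\int g_j'g_j'^\top d\nu-J(U_j)\Big|^2=o(1).\tag{8}$$
Likewise $\nabla_ug(u,\cdot)\rho(f_b)f_Y\to\varphi(u,\cdot)$ boundedly and in $L^1(dy)$. The same holds after convolution with $b^{-1}H(\cdot/b)$. Hence $\int\varepsilon_ig_i'\,d\nu\to\zeta_i$ boundedly in probability. Both variables are centred given $X_i$, so computing the variance gives
$$\frac1n\sum_i\pi(U_i)\xi_i\int\varepsilon_ig_i'^\top d\nu=\Phi+o(n^{-1/2}).\tag{9}$$

## 6. The score

Define
$$S=\mathbb S\Big[\rho_jT_j\int\hat c_j\hat d_j^\top d\hat\nu\Big].$$

**Proposition 6.** *Uniformly over windows with $e=o(1)$,*
$$S=\Phi-\mathcal D\Theta+o(\Delta+n^{-1/2})+O\big(\tau+(h^2+\delta_n)e\big).$$

*Proof.* Write $\hat c_j=c_j+\mathbb A_j[\alpha\varepsilon]$ and $\hat d_j=d_j+h^{-1}\mathbb A_j[\beta\varepsilon]$. The two noise averages are linear images of $\mathcal E_j$, with coefficients $O(L_j)$ and $O(1)$ respectively. By Lemmas 3 and 5(b),
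$$\|\hat c_j\|\lesssim(\Delta+h^2+\delta)L_j^3,\qquad \|\hat d_j\|\lesssim(1+\delta/h)L_j\lesssim\sqrt{\log n}\,L_j.$$
By Lemma 5(a), replacing $\hat\nu$ by $\nu$ costs $O((\delta_n/b)(\Delta+h^2+\delta))$, which is $o(\Delta)+O(\tau)$. Four products remain.

*Signal times signal.* By Lemma 3, Lemma 4 and (8), this term is
$$-\mathbb S[(\pi W)(U_j)\Theta J(U_j)]+o(\Delta)+O(h^2(h^2+\gamma+e)).$$
By the law of large numbers and $h^2\gamma\le h^4+\delta^2$, it equals $-\mathcal D\Theta+o(\Delta)+O(\tau+h^2e)$.

*Noise times signal.* This term is $\mathbb S\mathbb A_j\int\rho_jT_j\alpha\,d_j^\top\varepsilon\,d\nu$. Lemmas 3 and 4 give
$$\rho_jT_j\alpha_{ij}d_j^\top=(\rho(f_U)T)(U_i)\,\xi_ig_i'^\top+O(\eta\ell^3).$$
The main term does not depend on $j$, and $n^{-1}\sum_jw_{ij}=\hat f_i=f_U(U_i)+O(\eta L_i^2)$. By Lemma 5(c) and (9), the product equals $\Phi+o(n^{-1/2})+O(\eta\delta_n)$. Here $\eta\delta_n=o(\Delta+n^{-1/2})+\delta_ne$.

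*Signal times noise.* Since $\|c_j\|\lesssim(\Delta+h^2)L_j^3$, Lemma 5(c) bounds this term by $O(\delta_n(\Delta+h^2)/h)=o(\Delta+n^{-1/2})$.

*Noise times noise.* By Lemma 5(d), this term is
$$\sigma^2h^{-1}\,\mathbb S\big[\rho_jT_j\mathbb A_j(h^qw\,Q(U)\alpha\beta^\top)\big]+O(\delta_n\delta/h).$$
The remainder is handled by (3). In the local average, replace $Q(U_i)$ by $Q(U_j)$, $\alpha$ by $v-\bar v$, and $\beta$ by $\Gamma_j^{-1}z$. This costs $O((h+\Delta)L_j^2)$. The functions $h^qw\,z$ and $h^qw\,vz^\top$ are odd in $z$, so what remains is $O(hL_j)$ by Lemma 2(b). The total is $O(\sigma^2+\sigma^2\Delta/h)=O(\tau)+o(\Delta)$. ∎

## 7. The iterations

We show that one step of either algorithm maps $\Theta$ to
$$\Theta^+=\Theta+\mathcal H^{-1}(\Phi-\mathcal D\Theta)+o(\Delta+n^{-1/2})+O(\tau),\tag{10}$$
where $\mathcal H$ is a bounded symmetric operator with $\mathcal H\succeq\mathcal D$. It may vary from step to step.

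### 7.1 The starting value

In step 0 we have $z=X_{ij}/h_0\in\mathbb R^p$, and there is no $v$. The proof of Lemma 2 applies to bounded test functions, because $f$ is bounded and Lipschitz and $\log n/(nh_0^p)=o(h_0^2)$. Thus $\hat f_j=f(X_j)+o(1)$, odd local moments are $O(h_0)$, and $\beta$ is bounded when $\rho_j\ne0$. Taylor's formula with third-order remainder then gives
$$h_0^{-1}\mathbb A_j[\beta m]=B_0g_j'+O(h_0^2).$$

Given the design and $Y_k$, the sum $\mathbb A_j[\beta\varepsilon(Y_k)]$ has second moment $O(1/(nh_0^pb_0))$. Indeed, the terms $i\ne k$ are independent and centred, and the term $i=k$ is itself $O(1/(nh_0^pb_0))$. By Markov's inequality and (A5),
$$\mathbb S\Big[\rho_j\int|\hat\theta_j-B_0g_j'|^2d\hat\nu\Big]\lesssim h_0^4+\frac1{nh_0^{p+2}b_0}\lesssim h_0^3\lesssim h_1^2.$$
Put $s_t^2=|\tilde B_0^\top\Sigma_{(t)}\tilde B_0|$. Using Lemma 5(a) and (8) with $b=b_0$, we obtain
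$$s_1\lesssim h_1,\qquad B_0^\top\Sigma_{(1)}B_0=E[\rho(f(X))J(U)]+o(1)\asymp1.$$

Whenever $B_0^\top\Sigma_{(t)}B_0\asymp1$ and $s_t\lesssim h_t$, the matrix $\Sigma_{(t)}$ is a window with
$$\Delta\lesssim s_t,\qquad e\le s_t^2/h_t^2.\tag{11}$$
Indeed, by the min–max principle its top $q$ eigenvalues are of order one, and the others are at most $s_t^2$. Also $s_t^2\ge|\tilde B_0^\top B\Lambda B^\top\tilde B_0|\gtrsim|B^\top\tilde B_0|^2$. In particular, $B_{(1)}$ has consistent span.

### 7.2 A dMAVE step

Write $B'=B+B\Omega_1/h+\tilde B\Omega_2$. The residual at $B'=B$ is $R^\perp$. It is orthogonal to $(1,z)$ and satisfies $\mathbb A_j[vR^\perp]=\hat c_j$. So the normal equations are exactly
$$\mathbb S\Big[\rho_jG_j\binom{\Omega_1}{\Omega_2}N_j\Big]=\binom0S,\tag{12}$$
where
$$G_j=\mathbb A_j\Big[\binom z{v-v_j}\binom z{v-v_j}^{\!\top}\Big],\qquad N_j=\int\hat d_j\hat d_j^\top d\hat\nu.$$

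Split $\hat d_j$ into signal and noise. For $t_j$ as in Lemma 5(d), Lemmas 3 and 5 and (8) give
$$\mathbb S[\rho_jt_jN_j]=\mathbb S[\rho_jt_j(J(U_j)+P_j)]+o(1),\qquad P_j=\frac{\sigma^2}{h^2}\mathbb A_j[h^qw\,Q(U)\beta\beta^\top].$$
Here the change of measure costs $O(n^{-1/2}b^{-1}\log n)$, the cross terms cost $O(\delta_n/h)$, and the quadratic remainder is $O(\delta_n\delta/h^2)$. All three tend to zero. The matrices $P_j$ are bounded and positive semidefinite.

Apply this to the entries of $G_j$, dividing those in the off-diagonal blocks by $h$, as Lemma 2(b) permits. The operator in (12) then has the following blocks.

* The upper left block is $\gtrsim1$, by Lemma 2(c,d) and (A3).
* The off-diagonal blocks are $O(h)$.
* The lower right block is $2\mathcal D+\mathcal P+o(1)$ with $\mathcal P\succeq0$ bounded, by Lemma 4 and $E[\xi\xi^\top|U]=W$.

Block elimination gives $\Omega_1=O(h|\Omega_2|)$ and $\Omega_2=(2\mathcal D+\mathcal P+o(1))^{-1}S$. Since $S=o(1)$, the matrix $B'$ has the same span as
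$$B+\tilde B\Omega_2(I+\Omega_1/h)^{-1}=B+\tilde B\{\Omega_2+O(|\Omega_2|^2)\}.$$
Proposition 6 and (4) give (10) with $\mathcal H=2\mathcal D+\mathcal P$.

### 7.3 A dOPG step

Here $\delta/h$ is bounded by a negative power of $n$. Partialling out $(1,z)$ gives the exact formula
$$\hat\theta_j=B\tilde d_j+\tilde B\tilde c_j,\qquad \tilde c_j=\hat W_j^{-1}\hat c_j,\qquad \tilde d_j=\hat d_j-h^{-1}\mathbb A_j[\beta v^\top]\tilde c_j.$$
By (7), $\|\tilde d_j-\hat d_j\|\lesssim L_j\|\tilde c_j\|$.

We first check that the iterates remain windows. If $\Sigma_{(t)}$ is a window with $\Delta\lesssim h$, Lemmas 3 and 5(b) give
$$\tilde c_j=-\Theta g_j'+O((h^2+\delta)L_j^3),\qquad \tilde d_j=g_j'+O((h+\delta/h)L_j^4).$$
The terms $\Theta g_j'$ cancel in $\tilde B_0^\top\hat\theta_j$, leaving $O((h^2+\delta)L_j^4)$. Therefore
$$s_{t+1}\lesssim h^2+\delta,\qquad B_0^\top\Sigma_{(t+1)}B_0=\mathbb S[\rho_jJ(U_j)]+o(1).\tag{13}$$
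By (A5), $h_t^2/h_{t+1}\le h_0+\hbar$. Also $\delta/h_{t+1}$ is at most its value at the final bandwidths. So $s_{t+1}/h_{t+1}$ is bounded by a negative power of $n$.

If $e=o(1)$, the matrix in (13) is $M+o(1)$ by Lemma 2(c). At $t=1$ we know only that $e=O(1)$, and we argue as follows. Choose $r>0$ so small that $f$ is bounded below within distance $2r$ of $\mathcal X$, and that $\int K(|z|^2+a)\,dz\ge1/2$ for $0\le a\le r^2$. Use an eigenbasis of $\Psi$, with eigenvalues $e_l$, and restrict (5) to the ellipsoid
$$\sum_l\max(1,e_l)(v-v_j)_l^2\le r^2.$$
Its volume cancels the factor $\prod_l\max(1,e_l)^{1/2}$ that (1) puts into $\kappa$. Hence $\bar{\mathbb A}_j1\ge\omega_*$ for $X_j\in\mathcal X$, with $\omega_*>0$ depending only on $f,K,\mathcal X$. Since $\omega_0<\omega_*$, we have $\rho_j\gtrsim1$ there, and the matrix in (13) is $\asymp1$.

By (11) and induction, every $\Sigma_{(t)}$ is a window for one fixed $C_1$. Constants do not accumulate, because $s_t/h_t=o(1)$ for $t\ge2$ and the matrix in (13) is then $M+o(1)$. Once the bandwidths have been constant for one step,
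$$\Delta\lesssim h^2+\delta,\qquad h^2e\lesssim\tau,\qquad \delta_ne=o(n^{-1/2}).$$

From then on, the blocks of $\Sigma_{(t+1)}$ in the frame $(B,\tilde B)$ are
$$\Sigma_{11}=M+o(1),\qquad \Sigma_{21}=S+O(\tau),\qquad \Sigma_{22}=o(1).$$
Its top eigenspace is $\operatorname{span}(B+\tilde B\Omega)$ with $\Omega=o(1)$. Invariance of this space reads
$$\Sigma_{21}+\Sigma_{22}\Omega=\Omega(\Sigma_{11}+\Sigma_{21}^\top\Omega),$$
so $\Omega=\Sigma_{21}M^{-1}+o(|\Sigma_{21}|)$. For dOPG, $\mathcal D\Theta=\Theta M$. Proposition 6 and (4) give (10) with $\mathcal H=\mathcal D$.

### 7.4 Proof of the theorem

Let $\Theta^*=\mathcal D^{-1}\Phi=O(n^{-1/2})$, and use the norm $|\Theta|_{\mathcal D}^2=\operatorname{tr}(\Theta^\top\mathcal D\Theta)$. In this norm $I-\mathcal H^{-1}\mathcal D$ is self-adjoint, with spectrum in $[0,1-2a]$ for a fixed $a>0$. So (10) gives
$$|\Theta^+-\Theta^*|_{\mathcal D}\le(1-a)|\Theta-\Theta^*|_{\mathcal D}+O(\tau)+o(n^{-1/2}).\tag{14}$$

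For dMAVE, choose $\Delta_n\to0$ so slowly that the initial error, $n^{-1/2}$ and the finitely many values of $\tau$ are all $o(\Delta_n)$. By induction, (14) keeps every iterate among the windows. For dOPG this was shown in §7.3.

After boundedly many steps the bandwidths equal $(\hbar,\bar b)$, and (14) holds at every step. Since $(1-a)^{\log^2n}=o(n^{-1/2})$, summing the geometric series gives
$$\sup_{t\ge\log^2n}|\Theta_{(t)}-\Theta^*|=O(\tau)+o(n^{-1/2}).$$
Finally,
$$BB^\top-B_0B_0^\top=\tilde B_0\Theta B_0^\top+B_0\Theta^\top\tilde B_0^\top+O(\Delta^2).$$
The exceptional probability was arbitrary, so (2) follows. ∎
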